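# Disentanglement by Losses in Multipartite Continuous-Variable Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when entanglement survives arbitrary partial losses in systems with any number of modes and parties. For Gaussian states we derive necessary and sufficient conditions for every choice of lossy modes, extending the known two-mode criteria and including bound entanglement. For arbitrary states we prove that robustness persists under small perturbations exactly when it is certified by a witness built from finitely many normally ordered moments. When all modes are lossy and perturbations are small in energy, the covariance matrix alone decides this, whether or not the state is Gaussian. It also gives the exact first-order term of the surviving entanglement as a function of the transmittance. Local squeezing can make every entangled Gaussian state robust in this stable sense. Maximally entangled states and genuine multipartite entanglement never have this property.

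## I. Introduction

Entanglement can disappear after a finite interaction with an environment, even at zero temperature [1]. For light beams, this means that a partial loss may leave a separable state, as has been observed with three and with two beams [2,3]. Entanglement that survives every partial loss is called *robust*.

Barbosa *et al.* [4] found necessary and sufficient conditions for the robustness of two-mode Gaussian states. Their method rests on positivity under partial transposition (PPT), which does not characterize separability in larger systems. They pointed to multipartite systems as the next step, and their conditions are only sufficient for non-Gaussian states. What replaces these conditions for many modes? Can bound entanglement be robust? Can robustness be decided without assuming Gaussian statistics?

Other work gives partial answers. Exact conditions are known for two qubits [5], and particular multimode Gaussian families have been followed through lossy channels [6,7]. Some non-Gaussian states tolerate more added noise than any Gaussian state [8–10]. Matrices of moments provide entanglement tests [11–13], and their transformation under losses gives sufficient conditions for survival [14]. The separability of a multimode Gaussian state at a given transmittance is a semidefinite program [15–17]. We know of no earlier necessary and sufficient robustness criterion for general multimode Gaussian states, nor of a converse to the moment conditions.

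We provide both. Our Gaussian criteria are exact, including boundary cases. For general states we characterize *stable* robustness, which means that all nearby states are robust too. Among Gaussian states, and among states of bounded photon number, stable and ordinary robustness differ only on a boundary set.

Section II fixes the notation, and Sec. III gives a sufficient criterion. Section IV contains the necessary and sufficient conditions, which lead to the classification of Sec. V. Section VI treats particular cases, and Sec. VII concludes. The longer proofs are in the Appendices.

## II. Entanglement in Multimode Lossy Channels

Consider $n$ modes with quadratures $x_j=a_j+a_j^\dagger$ and $y_j=i(a_j^\dagger-a_j)$, and let $\hat n$ be the total photon number. Covariance matrices obey $V+i\Omega\ge0$, where $\Omega=\bigoplus_j\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and the vacuum has $V=I$. With $\delta a_j=a_j-\langle a_j\rangle$, define

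$$
X=V-I,\qquad N_{jk}=\langle\delta a_k^\dagger\delta a_j\rangle,\qquad M_{jk}=\langle\delta a_j\delta a_k\rangle. \tag{1}
$$

The part of $X$ that commutes with $\Omega$ carries $N$, and the part that anticommutes carries $M$. A fixed unitary takes $X$ to $2\begin{pmatrix}N&M\\ \bar M&\bar N\end{pmatrix}$.

We call a pair $(N,M)$ *classical* if this matrix is positive semidefinite. Equivalently, $N_{jk}=\mathbb E\,z_j\bar z_k$ and $M_{jk}=\mathbb E\,z_jz_k$ for some complex random vector $z$. In that case $\|M\|_2\le\operatorname{tr}N$. Here $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

Fix a family of partitions of the modes into parties. Let $\mathcal C$ be the trace-norm-closed convex cone generated by the pure states that factorize across some partition in the family. We call states outside $\mathcal C$ entangled. A single partition gives ordinary separability, and the family of all bipartitions gives genuine multipartite entanglement. We measure entanglement by

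$$
\mathcal D(\rho)=\inf_{\sigma\in\mathcal C}\|\rho-\sigma\|_1 .
$$

We need two properties of $\mathcal C$.

- **(P1)** It is mapped into itself by conjugation with any product of bounded single-mode operators. Hence it is preserved by losses, displacements and Fock-space truncations.
- **(P2)** If every mode is truncated to finitely many levels, the identity is an interior point of $\mathcal C$ [18]. Indeed, the identity is the uniform average of the product projectors, which span the Hermitian operators.

For a single partition we also use the Werner–Wolf criterion [15–17]. The covariance matrix of a separable state satisfies

$$
V\ge\bigoplus_k\gamma_k\quad\text{for some real symmetric }\gamma_k\text{ with }\gamma_k+i\Omega_k\ge0, \tag{2}
$$

where $k$ labels the parties. For Gaussian states, Eq. (2) is also sufficient.

Now let the modes in a set $S$ suffer pure loss with transmittance $T$, and let the others be kept intact. We write $\rho_T$ for the output. Its covariance matrix is $LXL+I$, where $L$ is diagonal and equals $\sqrt T$ on the lossy modes and $1$ on the kept modes.

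The single-mode Kraus operators are $\sqrt{(1-T)^l/l!}\;T^{a^\dagger a/2}a^l$. For Fock states $|\alpha\rangle,|\beta\rangle$ of the lossy modes they give

$$
\langle\alpha|\rho_T|\beta\rangle=T^{(|\alpha|+|\beta|)/2}\mu^T_{\alpha\beta},\qquad
\mu^T_{\alpha\beta}=\frac{\operatorname{tr}_S\!\big[\rho\,a^{\dagger\beta}(1-T)^{\hat n_S}a^\alpha\big]}{\sqrt{\alpha!\,\beta!}}. \tag{3}
$$

We use multi-index notation, and $\hat n_S$ counts the photons in $S$. The $\mu^T_{\alpha\beta}$ are operators on the kept modes. At $T=0$ they are normally ordered moments.

A state is *$S$-robust* if $\rho_T\notin\mathcal C$ for all $0<T\le1$. It is *fully robust* if this holds when $S$ contains all modes. By (P1), only small $T$ matters. Unequal transmittances give the same notion, since further losses can equalize them.

For an integer $r\ge0$, set

$$
\|\Delta\|_{(r)}=\big\|(1+\hat n)^{r/2}\Delta\,(1+\hat n)^{r/2}\big\|_1. \tag{4}
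$$

A state with $\|\rho\|_{(r)}<\infty$ is *$r$-stable* for $S$ if all states in some $\|\cdot\|_{(r)}$-neighborhood of it are $S$-robust. A 1-stable state, for example, remains robust when it is mixed with any background of sufficiently small weight and energy.

## III. Moment Witnesses and Robustness

A *witness* is a Hermitian operator $H=\sum H_{\beta\alpha}\otimes|\beta\rangle\langle\alpha|$ with finitely many nonzero Fock matrix elements and with $\operatorname{tr}H\sigma\ge0$ for all $\sigma\in\mathcal C$. Its *degree* is the largest value of $|\alpha|+|\beta|$ that occurs. We evaluate it on the moments of the state:

$$
W_H(\rho)=\sum_{\alpha,\beta}\operatorname{tr}\big(H_{\beta\alpha}\,\mu^0_{\alpha\beta}\big). \tag{5}
$$

Suppose the degree is at most $2r$ and $\|\rho\|_{(r)}<\infty$. For $|\alpha|+|\beta|\le2r$, the operators

$$
(1+\hat n_S)^{-r/2}a^{\dagger\beta}(1-T)^{\hat n_S}a^\alpha(1+\hat n_S)^{-r/2}
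$$

are weighted shifts. They are bounded uniformly in $T$ and converge strongly as $T\to0$. Therefore $W_H$ is continuous in $\|\cdot\|_{(r)}$, and the matrix elements of $\mu^T_{\alpha\beta}$ converge to those of $\mu^0_{\alpha\beta}$.

By (P1), $H_T=T^{-\hat n_S/2}HT^{-\hat n_S/2}$ is again a witness, and its norm is $O(T^{-r})$. Equation (3) gives $\operatorname{tr}(H_T\rho_T)\to W_H(\rho)$. Hence, for some $c>0$,

$$
W_H(\rho)<0\quad\Longrightarrow\quad\mathcal D(\rho_T)\ge c\,T^r\ \text{ for small }T. \tag{6}
$$

Since $W_H<0$ is an open condition, the state is $r$-stable.

This argument follows familiar lines. It combines moment tests [11–14] with a rescaling that resembles the filtered witnesses of Ref. [9] and the noiseless amplification of Ref. [19]. The new point is the converse.

## IV. Entanglement Robustness: General Conditions

### A. Arbitrary states

**Theorem 1.** *For any $\mathcal C$, $S$ and $r$, a state with $\|\rho\|_{(r)}<\infty$ is $r$-stable if and only if $W_H(\rho)<0$ for some witness $H$ of degree at most $2r$.*

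Sufficiency was shown above, and necessity is proved in Appendix A. The idea is that rare but bright thermal pulses can dominate all moments of order above $2r$ while being negligible in $\|\cdot\|_{(r)}$. If the lower moments certify nothing, such pulses cause disentanglement at a finite loss.

In the rest of this section, $\mathcal C$ refers to a single partition with any number of parties.

### B. Full robustness of Gaussian states

Let $\mathcal B$ be the space of real symmetric matrices that are block diagonal over the parties and anticommute with $\Omega$. (The same space is used in the study of Gaussian separability in Ref. [17].) Subtracting $B\in\mathcal B$ from $X$ changes only the moments $M_{jk}$ with $j$ and $k$ in the same party. We call

$$
Y=X-B\ge0,\qquad B\in\mathcal B, \tag{7}
$$

a *classical completion* of $X$. One exists exactly when classical light can reproduce $N$ and the part $M_\times$ of $M$ that connects different parties.

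Every completion has $\operatorname{tr}Y=\operatorname{tr}X$. So the matrices that admit a completion form a closed convex cone, and the maximum in

$$
W(V)=\max_{B\in\mathcal B}\lambda_{\min}(V-I-B) \tag{8}
$$

is attained. This is a semidefinite program, and a completion exists if and only if $W\ge0$.

**Theorem 2.** *A Gaussian state is fully robust if and only if $X$ has no classical completion $Y$ with $\ker Y\subseteq\ker X$. In particular, if $X$ is invertible, the state is fully robust if and only if $W(V)\le0$.*

Suppose first that such a $Y$ exists. Then $\ker Y\subseteq\ker B$, so $Y\ge\epsilon B^2$ for some $\epsilon>0$. For $T\le\epsilon$ and $T\|B\|\le1$,

$$
I+TX\ \ge\ I+TB+T^2B^2\ \ge\ e^{TB}. \tag{9}
$$

The matrix $e^{TB}$ is positive, symplectic and block diagonal, so it is the covariance matrix of a pure product state. By Eq. (2), the output is separable. This half of the argument applies to any real symmetric $X$.

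Conversely, suppose $I+TX$ satisfies Eq. (2). By Williamson's theorem, the $\gamma_k$ can be taken pure. Then $\bigoplus_k\gamma_k=e^G$ with $G\in\mathcal B$. The matrix $B=T^{-1}\sinh G$ lies in $\mathcal B$, and

$$
Y=X-B\ \ge\ T^{-1}(\cosh G-I)\ \ge\ 0.
$$

Thus $\ker Y\subseteq\ker G=\ker B$, which gives $\ker Y\subseteq\ker X$. ∎

The dual of the cone of completable matrices consists of the positive semidefinite matrices orthogonal to $\mathcal B$. Hence $W(V)<0$ if and only if

$$
\operatorname{tr}Z(V-I)<0\quad\text{for some real }Z\ge0\text{ with }[Z_{kk},\Omega_k]=0\text{ for all }k, \tag{10}
$$

where $Z_{kk}$ is the diagonal block of party $k$. These are the covariance witnesses [16] whose local blocks are phase insensitive. They generalize the inequality of Duan *et al.* [20].

### C. Partial robustness of Gaussian states

Let $\Pi_S$ be the projector equal to $(I+i\Omega)/2$ on the lossy modes and to zero on the kept modes. Its kernel describes the linear combinations of field operators that contain no creation operator of a lossy mode.

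**Theorem 3.** *A Gaussian state fails to be $S$-robust if and only if there is a real symmetric block-diagonal $\gamma\le V$ such that every $v\in\ker\Pi_S$ satisfies*

$$
v^\dagger(\gamma+i\Omega)v>0\qquad\text{or}\qquad(\gamma+i\Omega)v=0. \tag{11}
$$

To prove this, apply Eq. (2) to $LXL+I$ and write the block-diagonal matrix as $L(\gamma-I)L+I$. Conjugation by $L^{-1}$ shows that the output is separable exactly when some block-diagonal $\gamma$ satisfies

$$
\gamma\le V,\qquad\gamma+i\Omega+\kappa\,\Pi_S\ge0,\qquad\kappa=2(T^{-1}-1). \tag{12}
$$

A positive semidefinite matrix annihilates every vector on which its quadratic form vanishes, so Eq. (12) implies Eq. (11).

Conversely, assume Eq. (11). Split $\ker\Pi_S$ into a subspace annihilated by $\gamma+i\Omega$ and its orthogonal complement, on which the form is positive definite. Taking the Schur complement of this positive block shows that Eq. (12) holds for large $\kappa$. ∎

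The corresponding semidefinite program is

$$
W_S(V)=\sup\big\{w:\ V-wI\ge\gamma,\ \ v^\dagger(\gamma+i\Omega)v\ge0\ \ \forall v\in\ker\Pi_S\big\}, \tag{13}
$$

where $\gamma$ is again real symmetric and block diagonal. When all modes are lossy, the last constraint says that the part of $\gamma-I$ commuting with $\Omega$ is positive semidefinite, and $W_S$ reduces to $W$.

The function $W_S$ is monotone and obeys $W_S(V+\epsilon I)=W_S(V)+\epsilon$, so it is continuous. Its sign has the following meaning.

- If $W_S<0$, Eq. (12) has no solution for any $T$. Since $V$ is continuous in $\|\cdot\|_{(1)}$, every state with this covariance matrix is 1-stable, whether or not it is Gaussian.
- If $W_S>0$, then $\gamma+wI$ satisfies Eq. (11) for a feasible $w>0$. The Gaussian state is not $S$-robust.
- If $W_S=0$, Theorem 3 decides robustness, but the Gaussian state is not $r$-stable for any $r$.

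For the last statement, note that the Gaussian states with covariance matrix $V+\epsilon I$ are not $S$-robust. As $\epsilon\to0$, their Fock matrix elements and photon-number moments converge. For positive operators this implies convergence in each norm (4) [21].

### D. Full robustness without the Gaussian assumption

For non-Gaussian states, the covariance test is not merely sufficient. Define

$$
R(V)=\min_{(N',M')\ \mathrm{classical}}\Big(\|N-N'\|_1+\sqrt2\,\|M_\times-M'_\times\|_2\Big). \tag{14}
$$

This vanishes exactly when $X$ has a classical completion.

**Theorem 4.** *Let all modes be lossy. Every state of finite mean photon number satisfies*

$$
\lim_{T\to0}\frac{\mathcal D(\rho_T)}{T}=R(V). \tag{15}
$$

*The state is 1-stable if and only if $R(V)>0$, that is, if and only if $W(V)<0$.*

Equation (15) is derived in Appendix B. If $R>0$, then $W<0$ and the state is 1-stable by Sec. IV C. If $R=0$, then $\mathcal D(\rho_T)=o(T)$. By Eq. (6), no witness of degree at most two has $W_H(\rho)<0$, so Theorem 1 rules out 1-stability. ∎

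## V. Robustness Classes

For each $S$, an entangled state belongs to one of three classes.

1. *Stably robust states* are $r$-stable for some $r$. The least such $r$ is their *order*. Their entanglement decays no faster than $T^r$.
2. *Marginally robust states* are $S$-robust but not $r$-stable for any $r$.
3. *Disentangling states* enter $\mathcal C$ at a nonzero transmittance.

Robustness for $S$ implies robustness for every subset of $S$. For two modes, the possible collections of subsets give the fully robust, partially robust and fragile classes of Ref. [4].

For Gaussian states and a single partition, Sec. IV C shows that the order is at most one, and that marginal robustness requires $W_S=0$.

Marginal robustness is also exceptional among states with a fixed photon-number cutoff. On this finite-dimensional space, Eq. (3) gives

$$
\mu^0:=\sum_{\alpha,\beta}\mu^0_{\alpha\beta}\otimes|\alpha\rangle\langle\beta|=e^{\mathcal A}\rho,\qquad\mathcal A\rho=\sum_{j\in S}a_j\rho\,a_j^\dagger .
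$$

If $\mu^0\notin\mathcal C$, a separating hyperplane provides a witness and the state is stably robust. If $\mu^0$ is interior to $\mathcal C$, Eq. (3) and (P1) give $\rho_T\in\mathcal C$ for small $T$. The map $e^{\mathcal A}$ is linear and invertible, and the boundary of a convex cone has measure zero. The witnesses of Theorem 1 therefore decide ordinary robustness for almost all such states.

## VI. Particular Cases

All modes are lossy in this section.

### A. One mode against many

Let one party hold mode 1 and the other hold the remaining modes. Then *a finite-energy state is 1-stable if and only if*

$$
|\langle\delta a_1\,\delta b\rangle|^2>\langle\delta a_1^\dagger\delta a_1\rangle\,\langle\delta b^\dagger\delta b\rangle \tag{16}
$$

*for some $b=\sum_{j\ge2}c_ja_j$.* This is a Hillery–Zubairy inequality [12] for the fluctuation operators.

By the Cauchy–Schwarz inequality, Eq. (16) excludes a classical completion. Conversely, suppose Eq. (16) fails for every $b$, and set $\tilde\Omega=\Omega_1\oplus(-\Omega_{\rm rest})$. The kernel of $I+i\tilde\Omega$ describes the combinations $F=u\,\delta a_1+\delta b^\dagger$. On this kernel the quadratic form of $X$ is $\langle{:}F^\dagger F{:}\rangle\ge0$. A Schur complement then gives

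$$
I+T(X+\epsilon I)+i\tilde\Omega\ge0
$$

for each $\epsilon>0$ and small $T$. This is the PPT condition, which implies separability for Gaussian states of $1\times(n-1)$ modes [15]. By Theorem 2, $X+\epsilon I$ has a completion, and by closedness so does $X$.

For two modes, the witness of Ref. [4] equals $W_{\rm full}=16(N_{11}N_{22}-|M_{12}|^2)$. Thus $W_{\rm full}<0$ is necessary and sufficient for 1-stability of every two-mode state of finite energy.

### B. Robust bound entanglement

Take three single-mode parties with no correlations between $x$ and $y$ quadratures, and with covariance blocks

$$
V_x=vI+c(E-I),\qquad V_y=vI-c(E-I),\qquad v=1.148,\quad c=0.1. \tag{17}
$$

Here $E$ is the $3\times3$ matrix of ones. The Gaussian state is physical because $v^2-4c^2>1$.

Across the cut $1|23$, the antisymmetric combination of modes 2 and 3 decouples. Simon's PPT function [22] for the other two modes is

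$$
(v^2-1)^2-5v^2c^2+4c^4-3c^2\approx0.0056>0.
$$

By symmetry, the state is separable across every bipartition.

Now choose $Z_x=I-E/3$ and $Z_y=2E/3$. Each local block of $Z$ is $\tfrac23I$, and

$$
\operatorname{tr}Z(V-I)=4(v-1)-6c=-0.008.
$$

By Eq. (10), the state is 1-stable for the partition $1|2|3$. Bound entanglement of the kind found in Ref. [23] can therefore survive every partial loss, although no PPT test detects it.

### C. Genuine multipartite entanglement

Gaussian states are genuinely multipartite entangled exactly when they are entangled across every bipartition [17]. Theorems 2 and 3, applied to each cut, thus decide the robustness of this property too. Its stability is a different matter.

*With three or more parties, genuine multipartite entanglement is never 1-stable, and $\mathcal D(\rho_T)=o(T)$ for every finite-energy state.*

We may assume zero mean. Let $K$ be the number of pairs $e$ of modes, and write $X+\epsilon I=\sum_eX_e$. We choose $X_e$ with normal moments $(N+\epsilon I/2)/K$ and with $M$-moments supported on the pair $e$.

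Some bipartition of the parties has both modes of $e$ on the same side. For that cut, $X_e$ has a positive definite completion. By Eq. (9), $I+KT_0X_e$ describes a zero-mean Gaussian state that is separable across the cut, provided $T_0$ is small.

The uniform mixture of these $K$ states lies in $\mathcal C$ and has covariance matrix $I+T_0(X+\epsilon I)$. We attenuate it by $T/T_0$ and compare it with $\rho_T$ through Eq. (B1). This gives $\limsup_{T\to0}\mathcal D(\rho_T)/T\le n\epsilon$ for every $\epsilon>0$. Equation (6) and Theorem 1 then exclude 1-stability.

Order two is attainable. Take $n$ single-mode parties, and let $|e_j\rangle$ have one photon in mode $j$. A vector that factorizes across a cut has amplitudes obeying $\phi_{e_j}\phi_{e_k}=\phi_0\,\phi_{e_j+e_k}$ whenever $j$ and $k$ are on opposite sides. Bounding the same-side terms by $|\phi_{e_j}\phi_{e_k}|\le(|\phi_{e_j}|^2+|\phi_{e_k}|^2)/2$ gives, for any $\eta>0$,

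$$
\sum_{j\ne k}|\phi_{e_j}\phi_{e_k}|\le(n-2)\sum_j|\phi_{e_j}|^2+\frac12\sum_{j\ne k}\big(\eta|\phi_0|^2+\eta^{-1}|\phi_{e_j+e_k}|^2\big).
$$

This is a linearized Gühne–Seevinck inequality [24]. Replacing the left side by $\sum_{j\neq k}\phi_{e_j}\bar\phi_{e_k}$ yields a witness of degree four. For the state $n^{-1/2}\sum_j|e_j\rangle$ it gives $W_H=-1+n(n-1)\eta/2$, which is negative for small $\eta$. That state has order exactly two.

### D. Pure bipartite states

*A finite-energy pure state whose nonzero Schmidt coefficients are all equal is never 1-stable. For every other finite-energy pure state, some state on the same modes with the same Schmidt coefficients is 1-stable.*

For the first statement, let $|\psi\rangle=s^{-1/2}\sum_{i=1}^s|u_i\rangle|v_i\rangle$. Define $s\times s$ matrices by $(A_j)_{il}=\langle u_i|\delta a_j|u_l\rangle$ for the first party and $(A_j)_{il}=\langle v_l|\delta a_j|v_i\rangle$ for the second. For modes in different parties,

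$$
M_{jk}=\operatorname{tr}(A_jA_k)/s,\qquad N_{jk}=\operatorname{tr}(A_jA_k^\dagger)/s .
$$

Let $G$ be a random Hermitian matrix with independent standard normal coordinates in an orthonormal basis. The variables $z_j=\operatorname{tr}(A_jG)/\sqrt s$ reproduce both expressions.

Within a party, $N_{jk}-\mathbb E\,z_j\bar z_k$ is a sum of Gram matrices, formed from the components of $\delta a_j|u_i\rangle$ (or $\delta a_j|v_i\rangle$) outside the Schmidt subspace. It is positive semidefinite and can be supplied by independent local noise. So a classical completion exists, and Theorem 4 applies.

For the second statement, let the smaller party have modes $a_j$, and pair them with modes $b_j$ of the other party. Arrange the Schmidt weights $p_\alpha$ so that they do not increase with $|\alpha|$, and take $\sum_\alpha\sqrt{p_\alpha}\,|\alpha\rangle|\alpha\rangle$, with any unpaired modes in vacuum. This ordering minimizes the energy of the smaller party, so the energy is finite. The mean is zero, and

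$$
\sum_j\langle a_jb_j\rangle=\sum_{j,\alpha}\alpha_j\sqrt{p_\alpha p_{\alpha-e_j}}\ \ge\ \sum_\alpha|\alpha|\,p_\alpha=\frac12\sum_j\langle a_j^\dagger a_j+b_j^\dagger b_j\rangle .
$$

Equality requires every nonzero $p_\alpha$ to equal $p_0$. A strict inequality excludes a classical completion.

In particular, no encoding of a Bell pair in any finite number of modes is 1-stable.

### E. Protection by local squeezing

Local squeezing can make any entangled two-mode Gaussian state robust [4], and its optimal use against thermal noise has been studied for two modes [25]. Equation (10) gives a general result. Let

$$
\lambda(V)=\max\Big\{\lambda\ge0:\ V\ge\bigoplus_k\gamma_k,\ \ \gamma_k+i\lambda\Omega_k\ge0\Big\}.
$$

This is the multipartite form of the Giedke–Cirac measure [26]. A Gaussian state is entangled exactly when $\lambda(V)<1$.

Suppose each mode passes through the channel $V\mapsto TV+yI$. Then *local Gaussian unitaries applied before the channel can make the output of a Gaussian state entangled if and only if*

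$$
T\lambda(V)+y<1. \tag{18}
$$

*The output can then be made 1-stable.*

If Eq. (18) fails, then for any local symplectic $\Lambda=\bigoplus_k\Lambda_k$ the matrices $T\Lambda_k\gamma_k\Lambda_k^T+yI$ are physical. The output thus satisfies Eq. (2).

If Eq. (18) holds, choose $\lambda'>\lambda(V)$ with $T\lambda'+y\le1$. The matrices $V'$ with $\lambda(V')\ge\lambda'$ form a closed convex set. This set excludes $V$ and is preserved by adding positive semidefinite matrices. Hence some $Z\ge0$ satisfies $\operatorname{tr}ZV<\inf_{V'}\operatorname{tr}ZV'$. Adding a small multiple of $I$, we may take $Z>0$.

Williamson's theorem gives a local symplectic $\Lambda$ such that the local blocks of $\tilde Z=\Lambda^{-T}Z\Lambda^{-1}$ commute with $\Omega_k$. The choice $V'=\lambda'\Lambda^{-1}\Lambda^{-T}$ gives $\operatorname{tr}(\tilde Z\Lambda V\Lambda^T)<\lambda'\operatorname{tr}\tilde Z$. Therefore

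$$
\operatorname{tr}\tilde Z\big(T\Lambda V\Lambda^T+yI-I\big)<(T\lambda'+y-1)\operatorname{tr}\tilde Z\le0,
$$

which is Eq. (10) for the output. ∎

Setting $T=1$ and $y=0$ shows that every entangled Gaussian state, bound entangled or not, is locally equivalent to a 1-stable one. For a reservoir with $\bar n$ photons per mode, $y=(1-T)(2\bar n+1)$, and the optimal threshold for an entangled input is

$$
T>\frac{2\bar n}{2\bar n+1-\lambda(V)} .
$$

## VII. Conclusion

We have obtained exact robustness criteria for Gaussian states with any number of modes and parties and any set of lossy modes. For general states, moment witnesses characterize stable robustness. When all modes are lossy, entanglement survives at first order in the transmittance exactly when no classical field can reproduce the measured $N$ and $M_\times$. The same condition characterizes 1-stability.

Two limitations remain. Our criteria do not distinguish marginally robust non-Gaussian states from those that disentangle. In addition, Theorem 1 does not provide an efficient search for witnesses of degree above two. Formulas analogous to Eq. (15) at higher orders would be of interest, particularly for genuine multipartite entanglement.

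## Appendix A: Necessity of a Moment Witness

Assume that $W_H(\rho)\ge0$ for every witness of degree at most $2r$. We construct states arbitrarily close to $\rho$ that are not $S$-robust.

*Truncation of the kept modes.* Let $Q$ project onto at most $d$ photons in each kept mode, with $Q=1$ if no mode is kept. The operator $\rho_1=Q\rho Q$ tends to $\rho$ in $\|\cdot\|_{(r)}$ as $d\to\infty$. It suffices to fix $d$ and approximate $\rho_1$ by positive operators that disentangle, since these can be normalized afterwards.

*Low moments.* Let $\mathcal E$ be the finite-dimensional real space of Hermitian operators

$$
\sum_{|\alpha|+|\beta|\le2r}A_{\alpha\beta}\otimes|\alpha\rangle\langle\beta|,\qquad A_{\alpha\beta}=QA_{\alpha\beta}Q .
$$

Let $J$ be the projection onto $\mathcal E$ that deletes all other Fock matrix elements. Write $m(\rho_1)\in\mathcal E$ for the operator with blocks $\mu^0_{\alpha\beta}(\rho_1)$.

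The dual cone of $J\mathcal C$ consists of the witnesses in $\mathcal E$. For these, $\operatorname{tr}Hm(\rho_1)=W_H(\rho)\ge0$. By the bipolar theorem, $m(\rho_1)$ lies in the closure of $J\mathcal C$.

For $D\ge2r$, let $P$ be the product of $Q$ and the projector onto at most $D$ photons in each lossy mode. The operator $JP$ does not depend on $D$. It is interior to $J\mathcal C$, by (P2) and because $J$ maps the Hermitian operators supported on $P$ onto $\mathcal E$. So for any $\delta>0$, the point $m(\rho_1)+\delta JP$ is interior to $J\mathcal C$.

*Truncation of the lossy modes.* Choose $D$ so large that $\rho_2=P\rho P$ satisfies $\|\rho_2-\rho_1\|_{(r)}<\delta$ and, by continuity,

$$
m(\rho_2)+\delta JP=J\sigma\quad\text{for some }\sigma\in\mathcal C.
$$

By (P1), we may take $\sigma=P\sigma P$. The full moment operator $\mu^0$ of $\rho_2$ is supported on $P$. Hence

$$
\mu^0+\delta P=\sigma+\Delta, \tag{A1}
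$$

where $\Delta=P\Delta P$ has only blocks with $|\alpha|+|\beta|\ge2r+1$.

*Thermal admixture.* Let $\nu_h=Q\otimes\theta_h$, where $\theta_h$ is thermal with $h\ge1$ photons on average in each lossy mode. Then $\|\nu_h\|_{(r)}\le c\,h^r$, with $c$ depending only on $n$, $d$ and $r$. Define

$$
\rho'=\rho_2+2\delta\,\nu_1+\delta h^{-r}\nu_h .
$$

It satisfies $\|\rho'-\rho_1\|_{(r)}\le(1+3c)\delta$ for every $h\ge1$.

Losses turn $\theta_h$ into $\theta_{Th}$, whose diagonal entries are $(Th)^{|\alpha|}(1+Th)^{-|\alpha|-|S|}$. At fixed $h$, Eqs. (3) and (A1) give

$$
T^{-\hat n_S/2}P\rho'_TP\,T^{-\hat n_S/2}=\sigma+\big[\Delta+\delta h^{\hat n_S-r}P\big]+\big[\delta P+O(T)\big]. \tag{A2}
$$

All terms act on the finite-dimensional range of $P$. The first bracket equals

$$
h^{-r}\,h^{\hat n_S/2}\Big(\delta P+h^{r}h^{-\hat n_S/2}\Delta\,h^{-\hat n_S/2}\Big)h^{\hat n_S/2}.
$$

Because $\Delta$ has only blocks with $|\alpha|+|\beta|\ge2r+1$, the second term in the parentheses is $O(h^{-1/2})$. By (P2) and (P1), the first bracket belongs to $\mathcal C$ for large $h$. Fix such an $h$. The second bracket then belongs to $\mathcal C$ for small $T$, again by (P2).

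It follows that $P\rho'_TP\in\mathcal C$. The remainder $\rho'_T-P\rho'_TP$ is positive and diagonal in the Fock basis, so it also lies in $\mathcal C$. Thus $\rho'_T\in\mathcal C$ at some $T>0$. Since $\delta$ was arbitrary, $\rho$ is not $r$-stable. ∎

## Appendix B: The Strongly Attenuated State

All modes are lossy here. An input displacement becomes a local unitary on the output, so we assume zero mean. We first show that every finite-energy state satisfies

$$
\rho_T=(1-T\operatorname{tr}N)|0\rangle\langle0|+T\sum_{j,k}N_{jk}|e_j\rangle\langle e_k|+T\big(|M\rangle\langle0|+|0\rangle\langle M|\big)+o(T) \tag{B1}
$$

in trace norm, where $|M\rangle=\frac12\sum_{j,k}M_{jk}a_j^\dagger a_k^\dagger|0\rangle$.

*Expansion.* Given $k$ input photons, the output number $l$ has the binomial distribution $b(l|k)$. Let $P_l$ project onto $l$ output photons, and let $\pi_l$ be the probability of at least $l$ of them. Then

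$$
\pi_1\le T\langle\hat n\rangle,\qquad\pi_2\le\mathbb E\min(Tk,T^2k^2)=o(T),
$$

where the last step uses dominated convergence. The block $P_{\ge2}\rho_TP_{\ge2}$ has trace norm $\pi_2=o(T)$. The block $P_1\rho_TP_{\ge2}$ has trace norm at most $\sqrt{\pi_1\pi_2}=o(T)$.

Equation (3) and the convergence shown in Sec. III give the one-photon block of Eq. (B1), as well as $P_2\rho_T|0\rangle=T|M\rangle+o(T)$. Normalization fixes the vacuum entry. Two coherences with the vacuum remain to be bounded.

First, since $\langle a_j\rangle=0$, the Cauchy–Schwarz inequality gives

$$
|\langle e_j|\rho_T|0\rangle|=\sqrt T\,\big|\operatorname{tr}\rho\big[(1-T)^{\hat n}-1\big]a_j\big|\le\big(T\langle\hat n\rangle\,\mathbb E\min(1,T^2k^2)\big)^{1/2}=o(T).
$$

Second, let $\Psi$ purify the joint state of the transmitted and lost light, and let $\hat n_E$ count the lost photons. Then

$$
\|P_{\ge3}\rho_T|0\rangle\|\le\big\|(1+\hat n_E)^{1/2}P_0\Psi\big\|\;\big\|(1+\hat n_E)^{-1/2}P_{\ge3}\Psi\big\| .
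$$

The square of the first factor is at most $1+\langle\hat n\rangle$. The square of the second is

$$
\mathbb E\sum_{l=3}^k\frac{b(l|k)}{k-l+1}=\mathbb E\sum_{l=3}^k\frac{T\,b(l-1|k)}{l\,(1-T)}\le\frac{T\pi_2}{3(1-T)}=o(T^2).
$$

This proves Eq. (B1).

*Lower bound in Eq. (15).* For $\sigma\in\mathcal C$, put $N^\sigma_{jk}=\langle e_j|\sigma|e_k\rangle$. For $j$ and $k$ in different parties, put $(M^\sigma_\times)_{jk}=\langle e_j+e_k|\sigma|0\rangle$.

For a product vector with $\phi_0\ne0$, set $z_j=\phi_{e_j}/\phi_0$. The two quantities are then $|\phi_0|^2z_j\bar z_k$ and $|\phi_0|^2z_jz_k$, so they come from a classical pair. Such vectors are dense among product vectors. The data $(N',M'_\times)$ of classical pairs form a convex cone, which is closed because $\|M'\|_2\le\operatorname{tr}N'$. Hence $(N^\sigma,M^\sigma_\times)$ lies in this cone for every $\sigma\in\mathcal C$.

Let $P_\times$ project onto two photons held by different parties. Every Hermitian trace-class $\Delta$ obeys

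$$
\|\Delta\|_1\ge\|P_1\Delta P_1\|_1+2\|P_\times\Delta|0\rangle\| .
$$

To see this, test $\Delta$ against the norm-one operator $\operatorname{sgn}(P_1\Delta P_1)+|u\rangle\langle0|+|0\rangle\langle u|$, where $u$ is a unit vector along $P_\times\Delta|0\rangle$.

Apply this inequality to $\rho_T-\sigma$ and use Eq. (B1). Uniformly in $\sigma$,

$$
\|\rho_T-\sigma\|_1\ge\|TN-N^\sigma\|_1+\sqrt2\,\|TM_\times-M^\sigma_\times\|_2-o(T)\ge TR(V)-o(T).
$$

*Upper bound in Eq. (15).* Let $(N',M')$ attain the minimum in Eq. (14), and let $X'$ have moments

$$
\big(N'+\epsilon I,\ \ M-M_\times+M'_\times\big).
$$

It has the positive definite completion $(N'+\epsilon I,M')$. By Eq. (9), $I+TX'$ describes a separable zero-mean Gaussian state $\sigma_T$ for all $T$ up to some $T_0$. Since $\sigma_T$ is an attenuation of $\sigma_{T_0}$, it also has an expansion of the form (B1).

Multiplying $\sigma_T$ by $c_T=1+T\operatorname{tr}(N'+\epsilon I-N)$ matches its vacuum entry to that of $\rho_T$ to first order. What is left is

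$$
\|\rho_T-c_T\sigma_T\|_1=T\Big(\|N-N'-\epsilon I\|_1+\sqrt2\,\|M_\times-M'_\times\|_2\Big)+o(T).
$$

Letting $T\to0$ and then $\epsilon\to0$ proves Eq. (15). ∎
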